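\documentclass[12pt,twoside,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{para}[subsection]{}
\newenvironment{pf}{\proof[\proofname]}{\endproof}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\spc}{\operatorname{sp}}
\newcommand{\sto}{\rightsquigarrow}

\begin{document}

\title{Finiteness and comparison theorems for non-commutative rings with small centers}
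\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kato proved the finiteness theorem for higher direct images, and the comparison theorem with Betti cohomology, for non-commutative schemes which are finite over their centers. We extend both theorems, with abelian and non-abelian coefficients, to all finitely generated algebras satisfying a polynomial identity. Nothing is assumed about the center, and the algebras need not be Noetherian. We show that this extension is false on Kato's \'etale site. We prove it for an $h$-topology, which gives back Kato's theory in the case he treated. Examples show that the polynomial identity cannot be omitted.
\end{abstract}

\section*{Contents}

\noindent \S\ref{sec0}. Introduction

\noindent \S\ref{sec1}. Algebras with polynomial identities

\noindent \S\ref{sec2}. The $h$-topology

\noindent \S\ref{sec3}. Specializations and commutative rings

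\noindent \S\ref{sec4}. The finiteness theorem

\noindent \S\ref{sec5}. Betti cohomology

\noindent \S\ref{sec6}. Counterexamples

\setcounter{section}{-1}
\section{Introduction}\label{sec0}

\begin{para}
In \cite{Ka}, Kato builds non-commutative schemes out of the prime spectra of non-commutative rings, and attaches to each of them an \'etale site $X_{et}$. His main results are analogues of the finiteness theorem of Gabber and of the comparison theorem of Artin (\cite{Ka} Theorems 5.21 and 6.11). They are proved under a condition ({\bf F}): locally, $X$ is open in the spectrum of an algebra which is a finite module over an excellent commutative ring. The proofs pass to the center, and the introduction of \cite{Ka} leaves rings with small centers as a problem. We know of no later result on this problem.

We remove the condition on the center and keep only a polynomial identity (PI). Fix a quasi-excellent Noetherian commutative ring $R$, and let $S=\Spec(R)$. We consider the following condition on a non-commutative scheme $X$ over $S$.

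\medskip

({\bf P}) $X$ has a finite open covering by open subspaces of spectra of finitely generated PI $R$-algebras.

\medskip

Such an algebra need not be Noetherian or finitely presented, and its center may consist of scalars. Examples are the rings of generic matrices, and the quotient of any finitely generated algebra by the identities of $d\times d$ matrices. This quotient retains all representations of dimension $\leq d$.
\end{para}

\begin{para}
Kato's site is too small for these rings (see (3) below). In Section \ref{sec2} we define a topos $X_h$, whose topology is generated by \'etale coverings and proper surjections, and a category $\cD(X)$ of ``\'etale objects'' on it. These are either complexes of $\Z/n$-modules, with $n$ invertible in $R$, or stacks. The second case covers sheaves of sets and of groups. If $X$ is finite over its center, $\cD(X)$ is the corresponding category on $X_{et}$ (Theorem \ref{agree}). Our results are as follows.

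\medskip

(1) The finiteness theorem.

{\bf Theorem} (Theorem \ref{fin}). Let $f:X\to Y$ be any $S$-morphism of non-commutative schemes satisfying ({\bf P}). Then $f^*:\cD(Y)\to\cD(X)$ has a right adjoint, and this adjoint preserves constructibility. Thus $R^mf_*\cF$ is constructible for a constructible sheaf $\cF$ of abelian groups (resp.\ sets, resp.\ groups) and for all $m$ (resp.\ $m=0$, resp.\ $m=1$), the orders of the groups being invertible in $R$. In the abelian case it vanishes for $m\gg0$.

\medskip

(2) The comparison theorem.

For $R=\C$, we put a topology on the set $X_{cl}$ of closed points of $X$. If $X=\Spec(A)$, it is generated by the sets $\{\m\mid \m\cap\Omega=\emptyset\}$, where $\Omega$ is a compact subset of a finite-dimensional subspace of $A$. It is Kato's classical topology whenever the latter is defined.

{\bf Theorem} (Theorem \ref{comp}). Let $R=\C$ and let $f$ be as in (1). Then the direct images of constructible objects under $f$ agree with the direct images under the continuous map $X_{cl}\to Y_{cl}$. The constructible derived categories of $X$ and of $X_{cl}$ are equivalent.

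In particular, $H^m(X_h,\Z/n)\cong H^m(X_{cl},\Z/n)$, and these groups are finite. Kato's two theorems are special cases of (1) and (2) (see \ref{special}).

\medskip

(3) Counterexamples.

On the site $X_{et}$, both theorems fail for a nilpotent closed immersion of spectra of finitely generated Noetherian PI algebras over $\C$ (\ref{ex1}). So some change of topology is necessary. The group algebra of the Heisenberg group, which is Noetherian but not PI, has infinite $H^3(X_{cl},\Z/2)$ (\ref{ex2}). So no choice of topology gives both theorems for all finitely generated Noetherian algebras.

\medskip

We do not treat cohomology with compact supports.
\end{para}

\begin{para}
The proof has two parts. First, the projective limit of suitable proper coverings of $X$ has enough idempotents, and Kato's local arguments (\cite{Ka} 4.8, 5.23, 5.27) can be adapted to it. This expresses a direct image as the cohomology of a closed subset of a Riemann--Zariski space. Second, we use trace rings to cover this closed subset by finitely many pieces, each described by a commutative ring. These rings are not Noetherian, but Gabber's finiteness theorem extends to them.

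Several tools come from earlier work. The stratification by Azumaya algebras is due to Artin and Procesi (\cite{Ar}, \cite{Pr}), and specializations in spectra of PI rings were studied through trace rings by Artin and Schelter \cite{AS}. The $h$-topology of schemes is due to Voevodsky \cite{Vo}, and our way of cutting $\cD(X)$ out of a big topos follows Scholze \cite{Sc}. For relative Riemann--Zariski spaces see Temkin \cite{Te}. The excision in \ref{tamefin} is a known consequence of \cite{Ga} (cf.\ \cite{BM}), and the lifting by monic polynomials in \ref{charts} is a device of Gabber (cf.\ \cite{Or} 1.6.2). The topology of $X_{cl}$ is modeled on that of Fell \cite{Fe}.
\end{para}

Non-commutative schemes and their morphisms are those of \cite{Ka} Section 2. Until Section \ref{sec6}, they are over $S$ and satisfy ({\bf P}). The center of $A$ is $Z(A)$, and $D(a)$ is the set of prime ideals not containing $a$.

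\section{Algebras with polynomial identities}\label{sec1}

\begin{para}\label{PI}
A PI ring is a ring satisfying a monic polynomial identity with integer coefficients. We use the following facts (\cite{MR} Chap.\ 13, \cite{Ro} Chap.\ 1 and 4).

(a) (Posner, Rowen) Every non-zero ideal of a prime PI ring $A$ meets $Z(A)$ non-trivially, and $Q(A):=A\otimes_{Z(A)}\Frac Z(A)$ is a finite-dimensional central simple algebra.

(b) (Shirshov) A finitely generated PI algebra over a commutative ring, all of whose elements are integral, is a finite module.

(c) (Procesi) The spectrum of a finitely generated PI $R$-algebra is a Noetherian space.

(d) (Razmyslov, Schelter) Let $A$ be a prime finitely generated PI $R$-algebra. Its trace ring is a subring of $Q(A)$ generated by $A$ and central elements. It is finite over its center, this center is a finitely generated $R$-algebra, and some non-zero ideal of the trace ring lies in $A$.
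\end{para}

\begin{para}\label{cell}
Let $A$ be a finitely generated PI $R$-algebra, let $\p\in\Spec(A)$, and let $A'=A/\p$. Let $D$ be the normalization of the center of the trace ring of $A'$. It is finite over this center, since $R$ is quasi-excellent. So $B:=A'D\subset Q(A')$ is finite over $D$, and a non-zero ideal of $B$ lies in $A'$. By (a), there is a non-zero $c\in Z(A')$ such that
$$cB\subset A',\qquad A'[1/c]=B[1/c]\ \text{is an Azumaya algebra over}\ D[1/c].$$
Every non-zero central multiple of $c$ has the same properties. We call the locally closed subset $U=\Spec(A'[1/c])$ of $\Spec(A)$ a {\it cell}. The map $U\to\Spec(D[1/c])$ is a homeomorphism after every commutative base change, and we regard $U$ also as this normal integral affine scheme.

A cell of $X$ is a cell lying in an open set of $X$ which is embedded as in ({\bf P}). By (a), every irreducible locally closed subset of $X$ contains a dense open cell. By (c), $X$ therefore has a {\it stratification}, that is, a sequence of closed subsets
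$$\emptyset=X_0\subset X_1\subset\dots\subset X_N=X$$
such that each $U_m=X_m\smallsetminus X_{m-1}$ is a cell.

Let $f:X\to Y$ be a morphism, and suppose that $f$ sends the generic point of a cell $U$ into a cell $U'$. Morphisms send centers to centers (\cite{Ka} Section 1). Hence, after shrinking $U$, $f$ induces a morphism of schemes $U\to U'$. So for a given stratification of $Y$, there is a stratification of $X$ each of whose cells maps to a cell of $Y$ by a morphism of schemes.
\end{para}

\begin{para}\label{points}
For a scheme $T$ of finite type over $S$, we write $X\times T$ for $X\times_ST$ (\cite{Ka} 3.10). It is a sober Noetherian space, and is the union of the schemes $U_m\times T$. For a commutative $R$-algebra $O$, let $X_O$ be the projective limit of the spaces $X\times\Spec(O_0)$, for the finitely generated subalgebras $O_0$ of $O$. If $X=\Spec(A)$, this is $\Spec(A\otimes_RO)$.

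For an algebraically closed field $K$ over $R$, let $X(K)$ be the set of points of $X_K$ whose residue ring is a matrix algebra over $K$. It is the disjoint union of the $U_m(K)$. Its elements are called geometric points. If $X=\Spec(A)$, we regard them as surjections $A\otimes_RK\to M_r(K)$.

From now on, $V$ denotes a valuation ring over $R$ with algebraically closed field of fractions $K$, maximal ideal $\m_V$ and residue field $k$. We allow $V=K$. For $u\in X(K)$ and $x\in X(k)$, we write $u\sto x$ (along $V$) if $x$ lies in the closure of $u$ in $X_V$. If $X=\Spec(A)$, this means that every element of $A\otimes_RV$ killed by $u$ is killed by $x$. Morphisms preserve this relation. We use the same notation for the spectrum of any commutative $R$-algebra $C$. There it means that $u(C)\subset V$ and that $x$ is the reduction of $u$.
\end{para}

\begin{lem}\label{val}
(1) Let $\q$ be a prime ideal of $V$. Then $u\sto x$ along $V$ if and only if there is $u_1\in X(\kappa(\q))$ such that $u\sto u_1$ along $V_\q$ and $u_1\sto x$ along $V/\q$.

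(2) Let $X=\Spec(A)$ and $u\sto x$. If $a\in Z(A)$ is killed by $x$, then $u(a)\in\m_V$.

(3) In the notation of \ref{cell}, let $u\in U(K)$ and assume $u(D)\subset V$. Then $u\sto\delta$ in $\Spec(B)$ for every geometric point $\delta:B\otimes_Dk\to M_s(k)$.
\end{lem}

\begin{pf}
(1) The ``if'' part is clear. For the converse, assume $X=\Spec(A)$, and let $M$ be the image of $A\otimes_RV$ in $M_r(K)$. Its finitely generated submodules are free of rank $\leq r^2$. Hence $M/\q M$ embeds in $M\otimes_V\kappa(\q)$, which is a finite-dimensional algebra. Some product of maximal ideals of this algebra is zero. So the prime ideal $x$ of $M/\q M$ contains the restriction of one of them. We take that one as $u_1$.

(2) Otherwise $u(a)^{-1}\in V$, and $1-a\otimes u(a)^{-1}$ is killed by $u$ but not by $x$.

(3) Let $b_1,\dots,b_l$ generate the $D$-module $B$. The element $\sum t_ib_i$ is integral over the normal ring $D[t_1,\dots,t_l]$, so its reduced characteristic polynomial has coefficients in this ring. Specializing the $t_i$, we see that every $b\in B\otimes_DV$ is a root of the characteristic polynomial of $u(b)$, which has coefficients in $V$. Hence the kernel of $u$ on $B\otimes_DV$ is a nil ideal, and $\delta$ kills it.
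\end{pf}

\section{The $h$-topology}\label{sec2}

\begin{para}\label{coef}
Fix $n\geq1$ invertible in $R$. For a topos $\mathcal T$, let $\cD(\mathcal T)$ be one of the following two $\infty$-categories. We treat them together.

(ab) The derived category $D^+(\mathcal T,\Z/n)$. Here $f_*$ means $Rf_*$.

(st) The category of stacks in groupoids whose sheaves of automorphisms are ind-finite. (On topological spaces we allow all stacks in groupoids.)

We write $R\Gamma$ for global sections in both cases. A sheaf of sets is a stack without automorphisms. For a sheaf of groups $G$, $R^1f_*G$ is the sheaf of isomorphism classes of $f_*BG$.

All diagrams of complexes below are uniformly bounded below. So the totalization $\Tot$ of a cosimplicial object is computed by a finite limit (in the case (ab), in each degree). It commutes with pullbacks and with filtered colimits.

An object on a scheme of finite type over $S$ is {\it constructible} if the following holds on each member of a finite partition into locally closed subschemes. In the case (ab), it is bounded and has locally constant finite cohomology sheaves. In the case (st), it is locally constant, and its values are finite groupoids whose automorphism groups have orders invertible in $R$. Finite limits preserve constructibility.

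For a closed subset $i:Z\to X$ of a scheme, put $\cF_Z=i_*i^*\cF$. Looking at stalks, we have:
\begin{equation}\label{glue}
\text{if $\cF\to\cG$ is an isomorphism outside $Z$, then $\cF\cong\cG\times_{\cG_Z}\cF_Z$.}
\end{equation}
We say that $\cF$ has support in $Z$ if $\cF=\cF_Z$.
\end{para}

\begin{para}\label{schemes}
We use the following theorems on the \'etale topology of schemes.

(S1) Direct images under proper morphisms commute with base change (\cite{SGA4} Exp.\ XII, \cite{Gi} Chap.\ VII).

(S2) For a henselian pair $(C,I)$, $R\Gamma(\Spec(C),\cF)=R\Gamma(\Spec(C/I),\cF)$ (\cite{Ga}; see also \cite{HHW} Section 2.4).

(S3) Direct images under morphisms of schemes of finite type over $S$ preserve constructibility (\cite{ILO} Exp.\ XIII, XXI).

(S4) If $R=\C$, these direct images of constructible objects agree with those for the classical topology (\cite{SGA4} Exp.\ XVI, 4). In the case (ab), the categories of algebraically constructible objects for the two topologies are equivalent (\cite{BBD} 6.1.2).

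In the case (st), the sources state (S3) and (S4) for $f_*$ of sheaves of sets and $R^1f_*$ of sheaves of groups. This gives them for constant finite groupoids, each of which is a retract of the product of a finite set and some $BG$. It then gives them for direct images of such groupoids. Every constructible stack is obtained from these direct images by finite limits. This follows from (\ref{glue}) by Noetherian induction on the support, using the \v Cech nerve of an \'etale covering of a dense open subset of the support on which the stack becomes constant.
\end{para}

\begin{para}\label{pairs}
A {\it pair} over $X$ is $P=(T,E)$, where $T$ is a separated scheme of finite type over $S$ and $E$ is a locally closed subset of $X\times T$. A morphism $(T',E')\to(T,E)$ is a morphism $T'\to T$ which carries $E'$ into $E$. Pairs have finite limits, and we denote the final pair $(S,X)$ by $X$.

A morphism is {\it \'etale} (resp.\ {\it proper}) if $T'\to T$ is \'etale (resp.\ proper) and $E'$ is open (resp.\ closed) in the inverse image of $E$. It is {\it surjective} if $E'\to E$ is. A stratification of $X$ shows that surjectivity can be tested on geometric points, that it is stable under base change, and that images are constructible.

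Let $P_{et}$ be the topos of sheaves on the pairs \'etale over $P$, the coverings being the finite surjective families. Let $P_h$ be the topos of sheaves on all pairs over $P$, for the topology generated by finite surjective \'etale families and by proper surjections. There is a morphism $\nu:P_h\to P_{et}$. Taking the final pair, we get $X_h$. (The symbol $X_{et}$ always refers to Kato's site.) A morphism $f:X\to Y$ gives $X_h\to Y_h$, by taking inverse images of the sets $E$.

A {\it pro-pair} is a cofiltered system $P=(T_\alpha,E_\alpha)$, also written $(T,E)$. Its topoi $P_{et}$ and $P_h$ are the projective limits. All these topoi are coherent, so direct images commute with filtered colimits and with passage to the limit (\cite{SGA4} Exp.\ VI). The geometric points of $E$ form a conservative family of points of $P_{et}$, by compactness of the constructible topology. A {\it pro-proper} morphism (resp.\ {\it pro-proper covering}) is a cofiltered limit of base changes of proper morphisms (resp.\ proper surjections) of pairs.
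\end{para}

\begin{para}\label{rigid}
Let $P=(T,E)$ be a pro-pair. For a ring $O$ with compatible morphisms $\Spec(O)\to T_\alpha$, let $E_O\subset X_O$ be the intersection of the inverse images of the $E_\alpha$. We call $P$ {\it rigid} if the following holds.

\medskip

Let $O\to O'$ be a local homomorphism of strictly henselian local rings over $T$. Let $z'\in E_{O'}$ lie over the closed point, and let $z$ be its image in $E_O$. Then the set of generalizations of $z'$ in $E_{O'}$ is the inverse image of the set of generalizations of $z$ in $E_O$.

\medskip

It is enough to check this when $O$ is a strict localization of $T$, that is, the colimit of the strict henselizations of the $T_\alpha$ at compatible geometric points. Rigidity is local on $X$. A pro-pair which maps to a rigid one is rigid.
\end{para}

\begin{lem}\label{idem}
Let $(O,\m)$ be a strictly henselian local ring and let $B$ be a PI $O$-algebra. Assume that every element of $B$ is a root of a polynomial over $O$ having a unit coefficient, and that $B$ has no infinite family of non-zero orthogonal idempotents. Let $z$ be a prime ideal of $B$ containing $\m B$.

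Then there is an idempotent $e\in B$ with the following property. For every local homomorphism $(O,\m)\to(O',\m')$ and every prime ideal $z'$ of $B'=B\otimes_OO'$ lying over $z$ and $\m'$, the set of generalizations of $z'$ is $D(e)$.
\end{lem}

\begin{pf}
Take $e$ minimal among the idempotents not in $z$. Let $b\in eBe$. The commutative algebra $O[b]$, with unit $e$, has finite closed fiber. Since $O$ is henselian, $O[b]$ is a product of finite local $O$-algebras and of an algebra $N$ with $N=\m N$. The unit of one factor is not in $z$, so it is $e$. This factor is not $N$, because $N\subset\m B$. Hence $O[b]$ is finite and local.

By \ref{PI} (b), $eBe$ is a filtered union of finite $O$-algebras without non-trivial idempotents. As $O$ is strictly henselian, each of them is local, and its residue ring is a purely inseparable field extension of $O/\m$. So each remains local after tensoring with $O'$. Thus $eB'e$ is a local ring, and its maximal ideal $M$ is nil modulo $\m'$. The ideal $ez'e$ of $eB'e$ is prime and contains $\m'e$. A prime PI ring has no non-zero nil ideal, by \ref{PI} (a). Hence $ez'e=M$.

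If $y$ is a prime ideal of $B'$ with $e\notin y$, then $eB'yB'e=eye\subset M\subset z'$, and so $y\subset z'$. Conversely, $y\subset z'$ implies $e\notin y$.
\end{pf}

\begin{prop}\label{pbc}
Let $P$ be rigid and let $p:P'\to P$ be pro-proper.

(1) For $\cF\in\cD(P'_{et})$ and a geometric point $z$ of $P$, we have $(p_*\cF)_z=R\Gamma(P'_z,\cF)$. Here the fiber $P'_z$ is a projective system of proper schemes over a field.

(2) The functor $\nu^*:\cD(P_{et})\to\cD(P_h)$ is fully faithful, and $\nu^*p_*=p_*\nu^*$.
\end{prop}

\begin{pf}
(1) Passing to the limit, and since closed immersions present no difficulty, we may assume that $T'\to T$ is proper and that $E'$ is the whole inverse image of $E$. Let $t$ be the image of $z$ in $T$ and let $O$ be the strict localization at $t$. The \'etale neighborhoods of $z$ form a pro-pair $N_z$, which consists of $\Spec(O)$ and of the generalizations of $z$ in $E_O$. Let $\epsilon:(N_z\times_PP')_{et}\to(T'_O)_{et}$ be the projection. By (S1),
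$$(p_*\cF)_z=R\Gamma(T'_O,\epsilon_*\cF)=R\Gamma(T'_t,\epsilon_*\cF).$$
Let $t'$ be a geometric point of $T'_t=P'_z$, and let $O'$ be the strict localization of $T'_O$ at $t'$. The stalk $(\epsilon_*\cF)_{t'}$ is the cohomology of the pro-pair consisting of $\Spec(O')$ and of the inverse image of the generalizations of $z$. By rigidity, this pro-pair is $N_{(z,t')}$. So this stalk is $\cF_{(z,t')}$, and $(\epsilon_*\cF)|_{T'_t}\to\cF|_{P'_z}$ is an isomorphism.

(2) All pairs $Q$ over $P$ are rigid. The presheaf $Q\mapsto R\Gamma(Q_{et},\cF)$, for $\cF\in\cD(P_{et})$, satisfies \'etale descent. It also satisfies descent for a proper surjection. Indeed, by (1) this can be checked on geometric fibers, where the surjection has a section. So this presheaf is the $h$-sheaf $\nu^*\cF$, and $\nu_*\nu^*\cF=\cF$. By (1), $p_*$ commutes with the base change to every $Q$. This gives the last formula.
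\end{pf}

\begin{para}\label{RZ}
Let $U$ be a normal integral affine scheme of finite type over $S$. Let $\bar U=(\bar U_\alpha)$ be the cofiltered system of the normal projective $S$-schemes containing $U$ as a dense open subscheme, and let $j:U\to\bar U$ be the inclusion. A point $u\in U(K)$ extends to a $V$-point of $\bar U$, whose reduction we denote by $\spc(u)\in\bar U(k)$. The local rings of $\bar U$ are dominated by valuation rings of the function field of $U$. So every geometric point of $\bar U$ is of the form $\spc(u)$, after an extension of its field.

Now let $U$ be a cell of $X=\Spec(A)$. Let $E_\alpha\subset X\times\bar U_\alpha$ be the closure of the diagonal copy of $U$. We obtain a pro-pair $P_U=(\bar U,E)$ which is pro-proper over $X$. The diagonal copy of $U$ is open in $E_\alpha$, and is the inverse image of $U$ under both projections. Let $j':U_{et}\to P_{U,et}$ be its inclusion, and let $q:P_{U,et}\to\bar U_{et}$ be the projection.
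\end{para}

\begin{prop}\label{PU}
(1) $P_U$ is rigid.

(2) $q^*j_*\cF\cong j'_*\cF$ for $\cF\in\cD(U_{et})$.

(3) For $u\in U(K)$ and $x\in X(k)$, we have $(x,\spc(u))\in E$ if and only if $u\sto x$.
\end{prop}

\begin{pf}
Let $O$ be a strict localization of $\bar U$. It is a domain, since the $\bar U_\alpha$ are normal. Its field of fractions is algebraic over the function field $L$ of $U$. Let $B_O$ be the image of $A\otimes_RO$ in $Q(A')\otimes_L\Frac(O)$. Closures commute with the flat base change to the strict henselizations of the $\bar U_\alpha$, so $E_O=\Spec(B_O)$. Put $U_O=U\times_{\bar U}\Spec(O)$.

{\bf Claim.} Every $b\in B_O$ is a root of a polynomial over $O$ having a unit coefficient.

The coefficients $1,c_1,\dots,c_r$ of the reduced characteristic polynomial of $b$ are regular on $U_O$. They come from $U\times_{\bar U_\alpha}T$ for some affine \'etale neighborhood $T\to\bar U_\alpha$. Let $H\subset T\times\mathbb P^r$ be the closure of the graph of $(1:c_1:\dots:c_r)$. By the flattening theorem (\cite{RG} I, 5.2.2), the strict transform $H_\beta$ of $H$ is flat over some $\bar U_\beta$. Then $H_\beta\to T\times_{\bar U_\alpha}\bar U_\beta$ is flat, proper and birational, so it is an isomorphism. Hence $(1:c_1:\dots:c_r)\in\mathbb P^r(O)$. This proves Claim.

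Since $B_O$ lies in a finite-dimensional algebra, \ref{idem} applies, and gives (1).

Let $z\in E_O$ lie over the closed point, and let $e$ be its idempotent. Over the integral scheme $U_O$, $B_O$ is an Azumaya algebra, and $e$ has constant non-zero rank. So all of $U_O$ consists of generalizations of $z$. Hence both sides of (2) have the stalk $R\Gamma(U_O,\cF)$ at $z$.

In (3), the ``if'' part holds because the $E_\alpha$ are closed. Conversely, let $z=(x,\spc(u))\in E$. The $V$-point extending $u$ gives a local homomorphism $O\to V$, and $u$ maps into $U_O$. By rigidity, $u$ is a generalization of $x$ in $E_V$.
\end{pf}

\begin{para}\label{DX}
Every $X$ has a rigid pro-proper covering. If $X$ is open in $\Spec(A)$, restrict to $X$ the disjoint union of the $P_U$, for the cells $U$ of a stratification of $\Spec(A)$. In general, take such a covering $(T_i,E_i)$ for each member $X^i$ of a finite open covering of $X$. Extend it to $X$ by adding $(X\smallsetminus X^i)\times T_i$ to $E_i$, and take the product over $i$.

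We define $\cD(X)$ to be the full subcategory of $\cD(X_h)$ of objects whose pullback to some pro-proper covering $P$ of $X$ lies in the essential image of $\nu^*:\cD(P_{et})\to\cD(P_h)$. For every $f:X\to Y$, $f^*$ sends $\cD(Y)$ into $\cD(X)$.
\end{para}

\begin{lem}\label{formal}
(1) The pullback of $\cF\in\cD(X)$ to any rigid pro-pair $Q$ is $\nu^*\cF_Q$ for a unique $\cF_Q\in\cD(Q_{et})$.

(2) Let $p:P\to X$ be pro-proper and let $\cG\in\cD(P_{et})$. Then $p_*\nu^*\cG\in\cD(X)$. For rigid $Q$, $(p_*\nu^*\cG)_Q$ is the direct image of $\cG$ under $(P\times Q)_{et}\to Q_{et}$.

(3) Membership in $\cD(X)$ is Zariski local on $X$. It is preserved by finite limits, by $\cF\mapsto\cF_Z$ for closed $Z$, and by the left adjoint $j_!$ of the restriction to an open set. Isomorphisms in $\cD(X)$ can be tested on the cells of a stratification, and (\ref{glue}) holds in $\cD(X)$.
\end{lem}

\begin{pf}
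(1) Let $P$ be as in the definition of $\cD(X)$, and let $p_\bullet$ be the \v Cech nerve of $P\times Q\to Q$. Then $\cF|_Q=\Tot(p_{\bullet*}p_\bullet^*\cF)$, since this holds for each proper surjection in the system. By \ref{pbc} (2), the cosimplicial object comes from $Q_{et}$, and hence so does $\cF|_Q$.

(2) Direct images for the $h$-topology commute with restriction to pairs, and hence to pro-pairs. Apply \ref{pbc} (2).

(3) By (1) and \ref{pbc} (2), these statements can be checked in $\cD(Q_{et})$ for one rigid pro-proper covering $Q$. There they are clear.
\end{pf}

Recall that $X$ satisfies Kato's condition ({\bf F}$_S$) if it is locally open in some $\Spec(A)$, where $A$ is finite over a finitely generated commutative $R$-algebra $D$.

\begin{thm}\label{agree}
If $X$ satisfies ({\bf F}$_S$), there is a canonical equivalence $\cD(X_{et})\cong\cD(X)$. It is compatible with pullbacks, and hence with their right adjoints.
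\end{thm}

\begin{pf}
First let $X$ be open in $\Spec(A)$ as above. Let $T_0$ be a projective compactification of $\Spec(D)$. Take any factorization $X\to T\to T_0$ with $T$ projective over $S$. Let $E\subset X\times T$ be the graph, and let $P=(T,E)$. This pair is rigid by \ref{idem}. The morphism $P\to X$ and its diagonal are proper surjections, so $P_h=X_h$. By \ref{pbc} and \ref{formal} (1), $\nu^*$ is an equivalence $\cD(P_{et})\cong\cD(X)$.

A pair $(T',E')$ \'etale over $P$ defines an open subspace of $X\times_TT'$, which is \'etale over $X$ in Kato's sense. This gives a morphism $\epsilon$ from the topos of $X_{et}$ to $P_{et}$. By \cite{Ka} 5.12, an \'etale neighborhood of a geometric point $x$ has a section over the smallest neighborhood of $x$ in the base change of $X$ to the strict henselization of $D$. Passing to the limit, the neighborhoods coming from $P_{et}$ are cofinal among the \'etale neighborhoods of $x$. So $\epsilon_*$ and $\epsilon^*$ preserve stalks. Stalks are conservative on both sides (\cite{Ka} 5.14), and hence $\epsilon$ is an equivalence.

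These equivalences are compatible with morphisms between the schemes $T$, and any two choices are dominated by their product. So they are canonical and functorial, and they glue for a general $X$.
\end{pf}

\begin{para}
In particular, for a cell $U$, $\cD(U)$ is the category $\cD(U_{et})$ of the scheme $U$. We call $\cF\in\cD(X)$ {\it constructible} if its pullback to every cell is constructible. By \ref{cell}, it is enough to test the cells of one stratification, and pullbacks preserve constructibility. Under ({\bf F}$_S$) this is Kato's notion (\cite{Ka} 5.19).
\end{para}

\section{Specializations and commutative rings}\label{sec3}

We describe the relation $\sto$ between two cells by finitely many commutative rings.

\begin{para}\label{tame}
We call a commutative $R$-algebra $C$ {\it tame} if the following (i) and (ii) hold.

(i) There is a homomorphism from $C$ to a finitely generated commutative $R$-algebra which is surjective on spectra.

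(ii) For every prime ideal $\p$, there are a finitely generated $R$-algebra $D$ with $C/\p\subset D\subset\Frac(C/\p)$ and a non-zero $c\in C/\p$ with $cD\subset C/\p$.

By (i), $\Spec(C)$ is a Noetherian space. Finitely generated algebras are tame, and so are quotients of tame algebras. A typical example is $\C+y\C[x,y]$.
\end{para}

\begin{lem}\label{tameop}
(1) If $C_1$ and $C_2$ are tame, so is $C_1\otimes_RC_2$.

(2) Let $D\to D_1$ be a surjection of finitely generated commutative $R$-algebras, and let $C\to D_1$ be a homomorphism with $C$ tame. Then $C'=D\times_{D_1}C$ is tame.
\end{lem}

\begin{pf}
(1) Condition (i) is clear. A prime ideal $\p$ of the tensor product lies over prime ideals $\p_i$ of $C_i$. Take $(D_i,c_i)$ for $\p_i$ as in (ii). Then the ring $D_1D_2\subset\kappa(\p)$ and the element $c_1c_2$ satisfy (ii) for $\p$.

(2) Let $I=\ker(D\to D_1)=\ker(C'\to C)$. A prime ideal $\p$ of $C'$ containing $I$ comes from $C$. Otherwise it comes from a prime ideal $\p'$ of $D$, and the image of $I$ is a common non-zero ideal of $C'/\p$ and $D/\p'$. This gives (i) and (ii).
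\end{pf}

\begin{prop}\label{tamefin}
Let $C$ be tame, let $W$ and $Y$ be schemes of finite type over $S$, and let $\varphi:W\to\Spec(C)$ and $\psi:Y\to\Spec(C)$ be $S$-morphisms. If $\cF$ is constructible on $W$, then $\psi^*\varphi_*\cF$ is constructible.
\end{prop}

\begin{pf}
By Noetherian induction, we may assume the statement for non-dominant $\varphi$. By (S3) and (\ref{glue}), we may replace $W$ by the members of as fine a stratification as we like. So we may assume that $W$ is integral, that $C$ is a domain, and that $\varphi$ lands in $\Spec(C[1/c])=\Spec(D[1/c])$, with $(D,c)$ as in \ref{tame} (ii). Applying (S3) to $W\to\Spec(D)$, we are reduced to the case $W=\Spec(D)$.

Let $I=cD$. Then $\varphi$ is an isomorphism outside $\Spec(C/I)$. Let $O$ be the strict henselization of $C$ at a point of $\Spec(C/I)$. By flatness, $IO$ and $I(D\otimes_CO)$ are the same ring without unit. Being a henselian pair depends only on this ring, so $(D\otimes_CO,\,I(D\otimes_CO))$ is henselian. By (S2), the restriction of $\varphi_*\cF$ to $\Spec(C/I)$ is the direct image of $\cF|_{\Spec(D/I)}$. The induction hypothesis applies to the latter.
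\end{pf}

\begin{prop}\label{charts}
Let $U_1,\dots,U_N$ be the cells of a stratification of $X=\Spec(A)$, and let $Y=U_l$. For each $m$, there is a finite family of diagrams over $S$
$$U_m\longleftarrow W\overset{\varphi}\longrightarrow\Spec(C)\overset{\psi}\longleftarrow Y,$$
with $W$ affine and quasi-finite over $U_m$ and $C$ tame, which has the following property. For all $V$, $u\in U_m(K)$ and $y\in Y(k)$, we have $u\sto y$ if and only if $\varphi(w)\sto\psi(y)$ for some diagram and some $w\in W(K)$ over $u$.
\end{prop}

\begin{pf}
For $m<l$ take the empty family. For $m=l$ take $W=\Spec(C)=Y$. Let $m>l$, and argue by induction on $m$. Let $A',B,D,c$ be attached to $U_m$ as in \ref{cell}. The morphism $g:\Spec(B/cB)\to X$ has its image in $X_{m-1}$. Stratify $\Spec(B/cB)$ by cells $\Delta$, each of which maps by a morphism of schemes to some $U_{m'}$ with $m'<m$. Each $\Delta$ is quasi-finite over $\Spec(D)$.

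{\bf Claim.} We have $u\sto y$ if and only if there are a prime ideal $\q$ of $V$ with $u(D)\subset V_\q$, a cell $\Delta$, and a point $\delta\in\Delta(\kappa(\q))$ over $D\to V_\q\to\kappa(\q)$, such that $g(\delta)\sto y$ along $V/\q$.

The ``if'' part follows from \ref{val} (3) and (1). Assume $u\sto y$. Then $y$ is a point of $\Spec(A')$ outside $U_m$, so it kills $c$. The subring of $K$ generated by $V$ and $u(D)$ is $V_\q$ for some $\q$. For $d\in D$, the central element $c^2d$ lies in $cA'$, so $u(c^2d)\in\m_V$ by \ref{val} (2). Hence $u(c)^2V_\q\subset\m_V$, which shows that $u(c)\in\q$. Take $u_1$ as in \ref{val} (1). The algebras $A\otimes_RV_\q$ and $B\otimes_DV_\q$ have the same image under $u$, and $u_1$ factors through this image. So $u_1$ comes from a geometric point $\delta$ of $B\otimes_D\kappa(\q)$, and $\delta$ kills $c$. This proves Claim.

Pull back the diagrams for $U_{m'}$ to $\Delta$. The resulting schemes $W\times_{U_{m'}}\Delta$ are quasi-finite over $\Spec(D)$. Partition them into finitely many locally closed subschemes $\Spec(D_1)$, each finite over some $\Spec(D[1/h])$. Each comes with homomorphisms $C\to D_1$ and $C\to\cO(Y)$. Write $D_1=D'/I$, where
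$$D'=D[1/h][t_1,\dots,t_r]/(g_1(t_1),\dots,g_r(t_r))$$
and the $g_i$ are monic. Put
$$C'=D'\times_{D_1}C,\qquad W'=\Spec(D'[1/c]).$$
The ring $C'$ is tame by \ref{tameop}, and $W'$ is quasi-finite over $U_m$. With the homomorphisms $C'\to D'[1/c]$ and $C'\to C\to\cO(Y)$, we obtain a diagram for $U_m$. We show that these diagrams have the required property.

Suppose $u\sto y$. Claim and the induction hypothesis give $\q$ and a homomorphism $w_1:D_1\to\kappa(\q)$ extending $u\bmod\q$, such that $w_1(C)\subset V/\q$, with reduction $\psi(y)$. The element $u(h)$ is a unit of $V_\q$, and the $g_i$ split over $V_\q$. So $w_1$ lifts to a homomorphism $w:D'\to V_\q$ extending $u$. It is a $K$-point of $W'$. Since $V$ is the inverse image of $V/\q$ in $V_\q$, we have $w(C')\subset V$, with reduction $\psi(y)$.

Conversely, let $w\in W'(K)$ lie over $u$, and suppose that $w(C')\subset V$, with reduction $\psi(y)$. As $I=\ker(C'\to C)$, we have $w(I)\subset\m_V$. Let $V_\q$ be the ring generated by $V$ and $w(D')$. Then $w(I)V_\q=w(I)V$ does not contain $1$, so $w(I)\subset\q$. Hence $w$ induces $w_1:D_1\to\kappa(\q)$. Since $C'\to C$ is surjective, $w_1(C)\subset V/\q$, with reduction $\psi(y)$. By the induction hypothesis, the image $\delta$ of $w_1$ in $\Delta$ satisfies the condition of Claim. So $u\sto y$.
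\end{pf}

\section{The finiteness theorem}\label{sec4}

\begin{thm}\label{fin}
Let $f:X\to Y$ be an $S$-morphism of non-commutative schemes satisfying ({\bf P}). In both cases (ab) and (st), the functor $f^*:\cD(Y)\to\cD(X)$ has a right adjoint $f_*$. It commutes with restriction to open sets of $Y$, and it sends constructible objects to constructible objects.
\end{thm}

The proof is completed in \ref{pffin}. The main case is the inclusion of a cell.

\begin{para}\label{Psi}
Let $j:U\to\bar U$ be as at the beginning of \ref{RZ}, and let $Y$ be a scheme of finite type over $S$. For a closed subset $E$ of the projective limit $Y\times\bar U$, with projections $p:E\to Y$ and $q:E\to\bar U$, and for $\cF\in\cD(U_{et})$, put
$$\Psi(E,\cF)=p_*q^*j_*\cF\in\cD(Y_{et}).$$
By \ref{RZ}, $E$ is determined by its geometric points of the form $(y,\spc(u))$.
\end{para}

\begin{lem}\label{EC}
Let $C$ be a commutative $R$-algebra with $S$-morphisms $\varphi:U\to\Spec(C)$ and $\psi:Y\to\Spec(C)$. There is a closed subset $E(C)$ of $Y\times\bar U$ such that $(y,\spc(u))\in E(C)$ if and only if $\varphi(u)\sto\psi(y)$. We have $\Psi(E(C),\cF)=\psi^*\varphi_*\cF$.
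\end{lem}

\begin{pf}
Let $C$ be finitely generated. For large $\alpha$, $\bar U_\alpha$ maps to a projective compactification of $\Spec(C)$. So $\varphi$ extends to a proper morphism $T_\alpha\to\Spec(C)$ on an open subset $T_\alpha$ of $\bar U_\alpha$. The scheme $Y\times_{\Spec(C)}T_\alpha$ is proper over $Y$, hence closed in $Y\times\bar U_\alpha$. Let $E(C)$ be its inverse image. The two assertions follow from the valuative criterion and (S1).

In general, let $E(C)$ be the intersection of the $E(C_0)$ for the finitely generated subalgebras $C_0$ of $C$. Both sides of the formula for $C$ are the filtered colimits of the corresponding sides for the $C_0$.
\end{pf}

\begin{lem}\label{adj}
Let $a:U\to X=\Spec(A)$ be the inclusion of a cell, and let $p:P_U=(\bar U,E)\to X$ be as in \ref{RZ}. Then $a^*$ has the right adjoint $a_*\cF=p_*\nu^*j'_*\cF$. For a cell $Y$ of $X$, we have $(a_*\cF)|_Y=\Psi(E_Y,\cF)$, where $E_Y=E\cap(Y\times\bar U)$.
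\end{lem}

\begin{pf}
The object $p_*\nu^*j'_*\cF$ lies in $\cD(X)$ by \ref{formal} (2). Since $P_U$ is rigid, \ref{formal} (1) and \ref{pbc} (2) give, for $\cG\in\cD(X)$,
$$\Map(\cG,p_*\nu^*j'_*\cF)=\Map(\cG_{P_U},j'_*\cF)=\Map(a^*\cG,\cF).$$
The last formula follows from \ref{PU} (2) and from \ref{formal} (2), applied to the pair consisting of $Y$ and its diagonal.
\end{pf}

\begin{prop}\label{key}
Let $\p\in X=\Spec(A)$. For every sufficiently small cell $a:U\to X$ with generic point $\p$, the functor $a_*$ preserves constructibility.
\end{prop}

\begin{pf}
Choose a stratification of $X$ in which $\p$ is the generic point of a cell $U_m$. Take the diagrams of \ref{charts} for $U_m$ and for all cells $Y$ of this stratification. Let $L'$ be a finite normal extension of the function field $L$ of $U_m$ into which all residue fields of the generic fibers of the $W\to U_m$ embed. Let $G=\operatorname{Aut}(L'/L)$. For a dense open cell $U\subset U_m$, let $\pi:U'\to U$ be the normalization in $L'$. If $U$ is small enough, then $U'\to U'/G$ is \'etale, $U'/G\to U$ is a universal homeomorphism, and each $W\times_{U_m}U'$ is, as a set, a finite union of sections over $U'$.

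Fix $Y$. These sections give finitely many tame algebras $C_i$ and morphisms $\varphi_i:U'\to\Spec(C_i)$, $\psi_i:Y\to\Spec(C_i)$ such that, for $u'\in U'(K)$ and $y\in Y(k)$,
$$\pi(u')\sto y\quad\Longleftrightarrow\quad\varphi_i(u')\sto\psi_i(y)\ \text{for some $i$}.$$
Let $E'\subset Y\times\bar U'$ be the inverse image of $E_Y$. By \ref{PU} (3) and \ref{EC}, we have $E'=\bigcup_iE(C_i)$. For a non-empty set $J$ of indices, \ref{EC} also gives $\bigcap_{i\in J}E(C_i)=E(C_J)$, where $C_J=\bigotimes_{i\in J}C_i$.

Let $\cF$ be constructible on $U$. By (S1) for $\bar U'\to\bar U$, and by descent for the finite closed covering of $E'$,
$$\Psi(E_Y,\pi_*\pi^*\cF)=\Psi(E',\pi^*\cF)=\varprojlim_{J}\Psi(E(C_J),\pi^*\cF).$$
This finite limit is constructible by \ref{EC}, \ref{tameop} (1) and \ref{tamefin}. Call it $\cG$. Now $\cF$ is the object of homotopy $G$-invariants of $\pi_*\pi^*\cF$, and $\Psi(E_Y,-)$ commutes with $\Tot$. So $\Psi(E_Y,\cF)$ is the object of homotopy $G$-invariants of $\cG$. In the case (st), this is a finite limit, and we are done.

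In the case (ab), choose a finite partition of $Y$ into connected locally closed subschemes on which the $\mathcal H^t(\cG)$ are locally constant. The spectral sequence
$$H^s(G,\mathcal H^t(\cG))\Rightarrow\mathcal H^{s+t}(\Psi(E_Y,\cF))$$
shows that all cohomology sheaves of $\Psi(E_Y,\cF)$ are locally constant and finite on the members of this one partition. So it remains to show that each stalk is bounded.

Let $y$ be a geometric point of $Y$ over $s\in S$. The stalk at $y$ is $\varinjlim_\alpha R\Gamma(E_{\alpha,y},j_{\alpha*}\cF)$, where $j_\alpha:U\to\bar U_\alpha$. By the dimension inequality, the schemes $\bar U_\alpha\times\Spec(\cO_{S,s})$ have dimension at most some $d$ independent of $\alpha$. Open subsets of a Noetherian strictly local scheme of dimension $\leq d$ have cohomological dimension $\leq2d$ for $\Z/n$-modules (\cite{ILO} Exp.\ XVIII$_{\rm A}$), and so do the projective schemes $E_{\alpha,y}$. Hence, if $\cF$ lies in degrees $\leq b$, the stalk lies in degrees $\leq b+4d$.
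\end{pf}

\begin{para}\label{pffin}
We prove \ref{fin}. Call a morphism {\it good} if its pullback functor has a right adjoint which preserves constructibility. Compositions of good morphisms are good. Morphisms of schemes between open subsets of cells are good, by (S3).

Since $f^*$ commutes with $j_!$ for open immersions $j$, a right adjoint over $Y$ restricts to a right adjoint over every open set of $Y$. As $\cD(-)$ is a Zariski sheaf of $\infty$-categories, local right adjoints glue. So goodness is local on the target.

{\bf Claim.} Let $a_m:U_m\to X$ be the cells of a stratification. If all $a_m$ and all $f\circ a_m$ are good, then $f$ is good.

We show by induction on $m$ that every $\cF\in\cD(X)$ with support in $X_m$ is obtained by finite limits from objects $a_{i*}\cF'$, with $\cF'$ constructible if $\cF$ is. Let $Z=X_{m-1}$ and $\cG=a_{m*}a_m^*\cF$. The cell $U_m$ is closed in $X\smallsetminus Z$. So over this open set $a_{m*}$ is the direct image under a closed immersion (\ref{formal} (2)), and $\cF\to\cG$ is an isomorphism there. By (\ref{glue}), $\cF=\cG\times_{\cG_Z}\cF_Z$, and the induction hypothesis applies to $\cG_Z$ and $\cF_Z$.

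The functor $\Map(f^*(-),a_{i*}\cF')$ is represented by $(fa_i)_*\cF'$. Representability and constructibility are stable under finite limits. This proves Claim.

Now let $X$ be an open subset of a cell. To prove that $f$ is good, we may assume that $Y$ is open in some $\Spec(A)$. By \ref{key}, $Y$ has a stratification by cells whose inclusions are good. Stratify $X$ by cells which map into these by morphisms of schemes. Claim shows that $f$ is good.

For a general $X$, this case shows that all $a_m$ and all $f\circ a_m$ are good. Claim completes the proof. \qed
\end{para}

\begin{rem}\label{special}
Theorem 5.21 of \cite{Ka} concerns a morphism $X\to Y$, locally of finite presentation, with $X$ and $Y$ satisfying ({\bf F}). It is local on $Y$, so one may assume that $Y$ satisfies ({\bf F}$_S$) for an excellent $R$. Then $X$ is locally open in the spectrum of a finitely generated $R$-algebra, and its stalks are finite over their centers. Spreading out a multiplication table, we see that $X$ satisfies ({\bf F}$_S$). So that theorem is contained in \ref{fin}, by \ref{agree}. In the same way, Theorem 6.11 of \cite{Ka} is contained in \ref{comp} below, by \ref{agree} and \ref{cl} (3).
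\end{rem}

\section{Betti cohomology}\label{sec5}

In this section $R=\C$. The set $X_{cl}:=X(\C)$ is the set of closed points of $X$.

\begin{para}\label{top}
Let $A$ be any $\C$-algebra. We give the set of maximal ideals of $A$ the topology generated by the sets
$$D(\Omega)=\{\m\mid\m\cap\Omega=\emptyset\},$$
where $\Omega$ is a compact subset of a finite-dimensional subspace of $A$. Zariski open sets are open. A family $(\m_i)_{i\in I}$ converges to $\m$ along an ultrafilter $\omega$ on $I$ if and only if:

\medskip

(*) For every bounded family $a_i\in\m_i$ lying in a finite-dimensional subspace of $A$, we have $\lim_\omega a_i\in\m$.

\medskip

Indeed, if $\lim_\omega a_i\notin\m$, a small closed ball $\Omega$ around this limit has $\m\in D(\Omega)$, and $\m_i\notin D(\Omega)$ for almost all $i$. Conversely, given an $\Omega$ with these two properties, elements $a_i\in\m_i\cap\Omega$ violate (*).

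Let $K=\C^I/\omega$, and let $V\subset K$ be the ring of classes of bounded families. It is a valuation ring as in \ref{points}, with residue field $\C$. For a family $(x_i)$ in $X_{cl}$, almost all $x_i$ lie in one cell of a given stratification. So the family defines a point $x_\omega\in X(K)$.
\end{para}

\begin{prop}\label{cl}
(1) There is a unique topology on $X_{cl}$ in which $(x_i)$ converges to $x$ along $\omega$ if and only if $x_\omega\sto x$. For $X=\Spec(A)$, it is the topology of \ref{top}.

(2) Morphisms induce continuous maps. For a scheme $T$ of finite type, $(X\times T)_{cl}=X_{cl}\times T(\C)$. Every cell $U(\C)\subset X_{cl}$ has its usual topology.

(3) If $X$ satisfies ({\bf F}$_\C$), this is Kato's classical topology.
\end{prop}

\begin{pf}
An element of $A\otimes_\C V$ is a bounded family $(a_i)$ in a finite-dimensional subspace of $A$. It is killed by $x_\omega$ if and only if $a_i$ is killed by $x_i$ for almost all $i$. So (*) says that $x_\omega\sto x$. This relation is intrinsic, so the local topologies glue, and we get (1). The relation $\sto$ is preserved by morphisms, holds in $X\times T$ if and only if it holds in both factors, and is the usual convergence on a scheme. This gives (2).

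(3) Let $A$ be finite over a finitely generated commutative algebra $D$, and let $s\in\Spec(D)(\C)$ be the image of $x$. Let $e$ be an idempotent of $A\otimes_D\cO^{an}_s$ lying in all maximal ideals except $x$. By \cite{Ka} 6.4 (5), $(x_i)$ converges to $x$ in Kato's topology if and only if its image converges to $s$ and almost no $x_i$ kills $e$. The first condition is also necessary for $x_\omega\sto x$. When it holds, it gives a local homomorphism $\cO^{an}_s\to V$, and $x_\omega$ is a prime ideal of the finite $V$-algebra $A\otimes_DV$. A non-zero idempotent is not in the Jacobson radical. So a prime ideal of this algebra avoids $e$ if and only if it lies in $x$.
\end{pf}

\begin{para}\label{real}
For a pro-pair $P=(T,E)$, let $P_{cl}$ be the projective limit of the subspaces $E_\alpha(\C)$ of $X_{cl}\times T_\alpha(\C)$. \'Etale morphisms of pairs give local homeomorphisms. So there is a pullback functor $\cD(P_{et})\to\cD(P_{cl})$.

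If $P\to X$ is pro-proper, $P_{cl}$ is closed in the product of $X_{cl}$ and a compact Hausdorff space. The proper base change theorem holds for $P_{cl}\to X_{cl}$, without any separation assumption on $X_{cl}$ (\cite{Lu} Section 7.3). If $P$ is a covering, this map is surjective, and hence is of effective descent for $\cD$ (cf.\ \cite{SGA4} Exp.\ V$^{\rm bis}$).

Let $P^\bullet$ be the \v Cech nerve of a rigid pro-proper covering. For $\cF\in\cD(X)$, the objects $\cF_{P^\bullet}$ of \ref{formal} (1) give a descent datum on $P^\bullet_{cl}$, and so an object $\cF_{cl}\in\cD(X_{cl})$. Taking products of coverings, we see that $\cF_{cl}$ is independent of $P$, that its formation commutes with pullbacks, and that $\cF_{cl}|_{Q_{cl}}=(\cF_Q)_{cl}$ for every rigid $Q$. In particular, it is the usual pullback to the classical topology under ({\bf F}$_\C$). The functor $\cF\mapsto\cF_{cl}$ preserves finite limits.

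In the case (ab), we call an object of $\cD(X_{cl})$ constructible if it is bounded and its cohomology sheaves are locally constant and finite on the cells of some stratification.
\end{para}

\begin{thm}\label{comp}
Let $f:X\to Y$ be a morphism of non-commutative schemes over $\C$ satisfying ({\bf P}).

(1) In both cases (ab) and (st), $(f_*\cF)_{cl}\overset{\cong}\to f_{cl,*}(\cF_{cl})$ for every constructible $\cF\in\cD(X)$.

(2) In the case (ab), $\cF\mapsto\cF_{cl}$ is an equivalence between the categories of constructible objects on $X$ and on $X_{cl}$.
\end{thm}

\begin{pf}
(1) The morphism is defined by adjunction. It is compatible with compositions, with finite limits, and with restriction to open sets. By the reductions of \ref{pffin} and by (S4), it is enough to treat the inclusion $a:U\to X=\Spec(A)$ of a cell. In the notation of \ref{adj}, put $\cG=j'_*\cF=q^*j_*\cF$. Our morphism is the composition
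$$(p_*\nu^*\cG)_{cl}\longrightarrow p_{cl,*}(\cG_{cl})\longrightarrow p_{cl,*}j'_{cl,*}(\cF_{cl}).$$
By proper base change on both sides, the stalk of the first arrow at $x$ is the colimit of the maps
$$R\Gamma(E_{\alpha,x},j_{\alpha*}\cF)\to R\Gamma(E_{\alpha,x}(\C),(j_{\alpha*}\cF)_{cl}).$$
They are isomorphisms by (S4).

We show that $\cG_{cl}\to j'_{cl,*}(\cF_{cl})$ is an isomorphism. By (S4), its stalk at a point $(x,s)$ of $(P_U)_{cl}$ is
$$\varinjlim_NR\Gamma(N\cap U(\C),\cF_{cl})\longrightarrow\varinjlim_{M,N}R\Gamma(M\cap N\cap U(\C),\cF_{cl}).$$
Here $M$ ranges over the open neighborhoods of $x$ in $X_{cl}$, and $N$ over those of $s$ in $\varprojlim\bar U_\alpha(\C)$. It is enough to show that every $M$ contains some $N\cap U(\C)$. Otherwise, some family $(u_i)$ in $U(\C)\smallsetminus M$ converges to $s$ along an ultrafilter $\omega$. Then $\spc(u_\omega)=s$, so $u_\omega\sto x$ by \ref{PU} (3). Thus $(u_i)$ converges to $x$, a contradiction.

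(2) Let $\cG$ be constructible on $X$, and let $\cF$ be constructible on a cell $a:U\to X$. By (S4) and (1),
$$\Map(\cG,a_*\cF)=\Map(a^*\cG,\cF)=\Map(a_{cl}^*\cG_{cl},\cF_{cl})=\Map(\cG_{cl},(a_*\cF)_{cl}).$$
The objects $a_*\cF$ generate all constructible objects under finite limits (\ref{pffin}). So the functor is fully faithful. The same induction on $X_{cl}$, together with (S4), shows that the constructible objects there are generated by the $a_{cl,*}(\cF_{cl})=(a_*\cF)_{cl}$. So the functor is essentially surjective.
\end{pf}

\begin{para}
Take $Y=\Spec(\C)$. We find that $H^m(X_h,\Z/n)\cong H^m(X_{cl},\Z/n)$ is finite for all $m$ and is zero for $m\gg0$. For a finite group $G$, the categories of $G$-torsors on $X_h$ and on $X_{cl}$ are equivalent, and have finitely many isomorphism classes.
\end{para}

\section{Counterexamples}\label{sec6}

We first show that \ref{fin} and \ref{comp} are false on Kato's site.

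\begin{prop}\label{ex1}
Let $A=\C\langle x,y\rangle/(yx-(x+1)y,\,y^2)$, a Noetherian PI algebra. Let $X=\Spec(A)$, and let $i:\Spec(\C[x])\to X$ be the closed immersion defined by $y$. On the site $X_{et}$, the sheaf $R^1i_*(\Z/2)$ has infinite generic stalk, and has a non-zero stalk at every closed point. On the other hand, $R^1i_{cl,*}(\Z/2)=0$.
\end{prop}

\begin{pf}
We have $A=\C[x]\oplus\C[x]y$. This ring is Noetherian and satisfies $[a,b][c,d]=0$. Its center is $\C$, so all stalks of $\cO_X$ are $A$. As $Ay$ is a nilpotent ideal, $i_{cl}$ is a homeomorphism.

Let $W\to X$ be \'etale in Kato's sense, and let $W_0$ be its pullback to $\Spec(\C[x])$. This is an \'etale scheme over $\Spec(\C[x])$, with the same underlying space as $W$. We show that the residue field $L$ of a generic point $w$ of $W_0$ is $\C(x)$.

By the definition of \'etale morphisms, $B=\cO_{W,w}$ is flat over $A$, and is generated by $A$ and $Z(B)$. By flatness, $by=0$ implies $b\in By$. Let $Z_0$ be the image of $Z(B)$ in $B/By$, and let $J$ be the kernel of the surjection $Z_0[t]\to B/By$, $t\mapsto x$. If $g\in Z(B)[t]$ and $g(x)\in By$, then $g(x+1)y=yg(x)=0$, so $g(x+1)\in By$. Thus $J$ is stable under $g(t)\mapsto g(t+1)-g(t)$. In characteristic $0$, this operation lowers a positive degree by exactly one. Since $J\cap Z_0=0$, we get $J=0$.

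The field $L$ is a localization of the polynomial ring $B/By=Z_0[x]$ (\cite{Ka} 3.11). So $L=k_0(x)$, where $k_0$ is the residue field of a minimal prime ideal of $Z_0$. As $L$ is finite over $\C(x)$, we have $k_0=\C$.

Hence $W_0\to\Spec(\C[x])$ is a local isomorphism. The generic stalk of $R^1i_*(\Z/2)$ is therefore $\C(x)^\times/(\C(x)^\times)^2$. At the closed point $x=\lambda$, the class of $x-\lambda-1$ is non-zero.
\end{pf}

Next we show that the polynomial identity cannot be replaced by the Noetherian property.

\begin{prop}\label{ex2}
Let $A$ be the complex group algebra of the Heisenberg group, with generators $x,y$, a central generator $q$, and the relation $yx=qxy$. Let $X_{cl}$ be its space of maximal ideals (\ref{top}). Then $H^3(X_{cl},\Z/2)$ is infinite.
\end{prop}

\begin{pf}
Every maximal ideal contains some $q-\lambda$, and we get a continuous map $\pi:X_{cl}\to\C^\times$. If $\lambda$ is not a root of unity, $A/(q-\lambda)$ is simple. If $\lambda$ has order $r$, then $A/(q-\lambda)$ is an Azumaya algebra over $\C[x^{\pm r},y^{\pm r}]$, and $\pi^{-1}(\lambda)\cong(\C^\times)^2$.

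Suppose that $\lambda_i=\pi(\m_i)$ converges to $\lambda$ along $\omega$, with $\lambda_i\neq\lambda$. Fix $N$. For almost all $i$, $\lambda_i$ is not a root of unity of order $\leq2N$, and then the $x^ay^b$ with $|a|,|b|\leq N$ are linearly independent modulo $\m_i$. So in (*) of \ref{top}, $a_i$ is divisible by $q-\lambda_i$ for almost all $i$, and the limit is divisible by $q-\lambda$. Hence $(\m_i)$ converges to every point over $\lambda$. It follows that a base of neighborhoods of $\m\in\pi^{-1}(\lambda)$ is given by the unions of a neighborhood of $\m$ in the fiber and of the inverse image of a punctured disc around $\lambda$.

Let $\Sigma$ be a finite set of roots of unity. Let $X_\Sigma\subset X_{cl}$ consist of the fibers over $\Sigma$ and of one point of every other fiber. By the above, $X_\Sigma$ is a retract of $X_{cl}$. The complement in $X_\Sigma$ of the fibers over $\Sigma$ is $\C^\times\smallsetminus\Sigma$, which has no cohomology in degrees $\geq2$. Along each fiber over $\Sigma$, the local cohomology complex of $\Z/2$ is the constant complex $\Z/2[-2]$. Therefore
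$$H^3(X_\Sigma,\Z/2)=\bigoplus_{\lambda\in\Sigma}H^1((\C^\times)^2,\Z/2)\cong(\Z/2)^{2\sharp(\Sigma)}$$
is a direct summand of $H^3(X_{cl},\Z/2)$, for every $\Sigma$.
\end{pf}

\end{document}
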